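\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Hessian potentials with a parallel derivative\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a function with non-degenerate Hessian whose $k$-th derivative is parallel for the Levi-Civita connection of $F''$. For $k=3$ Hildebrand described such functions by metrised Jordan algebras. We treat all orders $k\geq3$, in every dimension and signature. Without further hypotheses, we determine the irreducible diagonal blocks of the gradient map $F'$. They are polynomial maps of degree at most $k-2$, solutions of an ordinary differential equation in one real or complex variable, and inversions of simple Jordan algebras. This yields a complete list of the solutions without isotropic ideals, and in particular of all convex solutions. As a consequence, a line-free convex cone is symmetric as soon as it carries a barrier with one parallel derivative of order at least three.
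\end{abstract}

\section{Introduction}

Jordan algebras often appear in geometry when a cubic form is parallel. The model case is that of the symmetric cones, which correspond to the Euclidean Jordan algebras by the work of Koecher and Vinberg \cite{Koecher},\cite{Vinberg}. The convex affine hypersurfaces with parallel cubic form were classified by Hu, Li and Vrancken \cite{HLV}, and their centro-affine counterparts were treated in \cite{H-centro},\cite{CHM}. Hildebrand \cite{H} studied functions $F$ on a domain in affine space, with flat connection $\nabla$, whose Hessian is a pseudo-metric with Levi-Civita connection $\hat\nabla$. He proved that the local solutions of $\hat\nabla\nabla^3F=0$ correspond to the metrised Jordan algebras, and that the convex logarithmically homogeneous ones are the canonical barriers on symmetric cones.

In this paper we fix an arbitrary integer $k\geq3$ and study the equation
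\begin{equation}\label{PDE}
\hat\nabla\nabla^kF=0.
\end{equation}
Every solution for $k=3$ is a solution for all $k$, so this weakens the hypothesis of \cite{H}. For $k\geq4$ the difference tensor $\nabla-\hat\nabla$ need not be parallel. The algebra which it defines may vary from point to point, and it need not be a Jordan algebra. In place of the Jordan identity we obtain an infinite hierarchy of integrability conditions (Theorem \ref{hierarchy}).

Our main result (Theorem \ref{main}) applies to every solution of \eqref{PDE}, whatever the signature of $F''$. The gradient map $F'$ can be resolved into irreducible factors by repeatedly bringing it to block triangular form. We show that each factor is a polynomial map of degree at most $k-2$, a solution of $\phi^{(k-1)}=c\,(\phi')^{k/2}$ in one real or complex variable, or the inversion of a simple Jordan algebra. All irreducible maps of these types occur. Thus, apart from polynomials and functions of one variable, no new irreducible factors appear at any order.

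If $F$ has no isotropic ideal, then the triangular form is diagonal, and we obtain all solutions explicitly (Theorem \ref{split}). In particular, the convex solutions are exactly the direct sums of polynomials of degree less than $k$, solutions of $f^{(k)}=c\,(f'')^{k/2}$ on intervals, and canonical barriers on irreducible symmetric cones, up to affine terms (Theorem \ref{convex}). This leads to a characterization of symmetric cones which works at every order and does not assume logarithmic homogeneity (Corollary \ref{cones}). We do not classify the ways in which factors can be glued along isotropic ideals. Already for $k=3$ an explicit list would contain all nilpotent metrised Jordan algebras.

The closest earlier work is \cite{H}, whose results we use to identify the solutions of Jordan type. The case $k=3$ was developed further in \cite{H-graph}, and it was recently related to statistical symmetric spaces in \cite{Satoh}. Vrancken \cite{Vrancken} considered higher order parallelism for the induced connection of a hypersurface. In our setting this connection is $\nabla$, and such a condition singles out polynomials. We know of no earlier treatment of \eqref{PDE} for $k\geq4$.

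\section{Notations and preliminaries}

Let $U$ be a connected open subset of an $n$-dimensional affine space with underlying vector space $V$. A {\it potential} is a function $F\in C^{k+1}(U)$ with non-degenerate Hessian $g=F''$. Equation \eqref{PDE} expresses $\nabla^{k+1}F$ rationally through lower derivatives. Along a ray $y+tz$ it is an ordinary differential equation for the $k$-jet of $F$, which is analytic in the unknown and in $z$. Hence all solutions are analytic.

We shall also need maps which are not gradients. Let $\phi:U\to V'$ be a real analytic or holomorphic local diffeomorphism into a vector space, and put
\[
K=-\tfrac12(\phi')^{-1}\phi'',\qquad \hat\nabla=\nabla-K,\qquad \nabla^\pm=\hat\nabla\pm K,\qquad S=\hat\nabla K .
\]
The connections $\nabla^\pm$ are flat and torsion-free, because $\nabla^+=\nabla$ and $\nabla^-$ is pulled back from $V'$. Subtracting their curvature tensors shows that $S$ is symmetric in its three arguments. If $\phi=F'$, then $\hat\nabla$ is the Levi-Civita connection of $g$, and $K,S$ become totally symmetric when the upper index is lowered. We write $x\bullet z=L_xz=K(x,z)$, and denote by $A_y$ the resulting commutative algebra on $T_yU$. Powers are defined by $u^{m+1}=u\bullet u^m$.

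A symmetric tensor field will be regarded as a function of the point $y$ and of a vector $u\in T_yU$, which is a homogeneous polynomial in $u$. The derivative with respect to $u$ in the direction $x$ is $\partial_x$, and $\partial a$ is the linear map $x\mapsto\partial_xa$. The derivative $\hat\nabla_z$ is taken with $u$ transported in parallel. It is defined also for non-polynomial functions on open subsets of $TU$, and it commutes with $\partial$. The operator $D=\hat\nabla_u$ is a derivation which raises the degree by one, and $Du=0$. We put
\[
L=L_u,\qquad B_i=D^iL,\qquad p=(\phi')^{-1}\phi^{(k-1)}(u,\dots,u),\qquad H=\partial p .
\]
Thus $B_0=L$, $B_1=S(u,u,\cdot)$ and $Hu=(k-1)p$. For $\phi=F'$, equation \eqref{PDE} is equivalent to $\hat\nabla p=0$.

\begin{definition}
A subspace $I\subset V$ is an {\it ideal} of $\phi$ if the subspace $I'=\phi'(y)I$ does not depend on $y$. The map $\phi$ is {\it irreducible} if $V\neq0$ and the only ideals are $0$ and $V$. The ideals of a potential $F$ are those of $F'$.
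\end{definition}

Equivalently, $K(V,I)\subset I$ at all points. By analyticity this condition is not affected by shrinking $U$. Since $\nabla=\hat\nabla+K$, the ideals are exactly the $\hat\nabla$-parallel distributions which are invariant under all $L_x$.

An ideal makes $\phi$ block triangular. Near a point $y$ the diagonal blocks are the {\it restriction} $y+I\to\phi(y)+I'$ and the {\it quotient} $V/I\to V'/I'$.

\begin{definition}
A {\it factor} of $\phi$ is an irreducible map obtained from $\phi$ by finitely many restrictions and quotients.
\end{definition}

Every germ is resolved in this way into factors whose dimensions add up to $n$. The connection $\hat\nabla$ and the tensors $K,p$ of a restriction or a quotient are induced by those of $\phi$. Hence the factors inherit every identity between compositions of $K$, $p$ and their covariant derivatives.

Let $\mathfrak g_y\subset\mathfrak{gl}(V)$ be the Lie algebra generated by the operators $C_x=C(x,\cdot)$, where $x\in V$ and $C$ runs through the derivatives $\hat\nabla^i_{z_1,\dots,z_i}K$, $i\geq0$, at $y$.

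\begin{lemma}\label{pointwise}
If $\phi$ is irreducible, then $\mathfrak g_y$ acts irreducibly on $V$ for every $y$.
\end{lemma}

\begin{proof}
By $\nabla=\hat\nabla+K$ and induction on $i$, the operator $(\nabla^i_{z_1,\dots,z_i}K)(x,\cdot)$ is a linear combination of products of generators of $\mathfrak g_y$. The Taylor expansion of $K$ at $y$ then shows that a $\mathfrak g_y$-invariant subspace is an ideal.
\end{proof}

We shall use two known results. The first is contained in the classification of irreducible linear Lie algebras with non-zero first prolongation. It is due to Cartan for infinite type, see \cite{GQS},\cite{Wilson}, and to Kobayashi and Nagano \cite{KN} for finite type.

\begin{theorem}\label{CKN}
Let $\mathfrak g\subset\mathfrak{gl}(V)$ be a complex Lie algebra acting irreducibly. Suppose that there is a non-zero symmetric bilinear map $K:V\times V\to V$ with $K(x,\cdot)\in\mathfrak g$ for all $x$. Then $\mathfrak g$ contains the identity, or it equals $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$.
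\end{theorem}

A {\it metrised} Jordan algebra $(A,\sigma)$ is a Jordan algebra with a non-degenerate symmetric bilinear form for which all multiplication operators are self-adjoint.

\begin{theorem}[{\cite[Sections 3 and 5]{H}}]\label{Hil}
Up to an affine term and an affine change of coordinates, the local solutions of $\hat\nabla\nabla^3F=0$ are the functions
\begin{equation}\label{series}
F(x)=\sum_{m\geq2}\frac{(-1)^m}{m}\,\sigma(x,x^{m-1}),
\end{equation}
where $(A,\sigma)$ is a real metrised Jordan algebra. At $x=0$ the tensors $K,g$ are the product of $A$ and $\sigma$. If $A$ is simple with unit $e$ and $\sigma$ is positive definite, then $A$ is Euclidean, and \eqref{series} differs from $-\alpha\log\det(e+x)$ by an affine term, for some $\alpha>0$. Every simple Euclidean $A$ and every $\alpha>0$ occur.
\end{theorem}

The functions \eqref{series} solve \eqref{PDE} for every $k$. Indeed, if $K$ and $\nabla^mF$ are parallel, then $\nabla^{m+1}F$ is a sum of contractions of these two tensors, and hence parallel.

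\section{Parallel derivative of order $k$}

Throughout this section $F$ solves \eqref{PDE} and $\phi=F'$. Gradients are taken in the variable $u$ with respect to $g$. We call a vector-valued field $a$ {\it closed} if it is such a gradient, i.e., if $\partial a$ is self-adjoint. Since $\partial(La)=L_a+L\,\partial a$, a closed field $a$ satisfies
\begin{equation}\label{Lclosed}
La\ \mbox{is closed}\quad\Longleftrightarrow\quad[L,\partial a]=0 .
\end{equation}
Let $a=\grad f$, where $f$ is a symmetric covariant tensor field. We have $\partial_xDf=g(Da,x)+\hat\nabla_xf$, and therefore
\begin{equation}\label{nablapm}
\nabla^\pm_xf=\hat\nabla_xf\mp g(La,x)=\partial_xDf-g((D\pm L)a,x).
\end{equation}
The tensor $\nabla^\pm f$ is totally symmetric if and only if $x\mapsto\nabla^\pm_xf$ is a closed 1-form in $u$. By \eqref{nablapm} this means that $(D\pm L)a$ is closed.

The field $p$ is the gradient of $\frac1k\nabla^kF(u,\dots,u)$. As $Dp=0$ and $\nabla^{k+1}F$ is symmetric, $Lp$ is closed too. We shall prove that every word in $D$ and $L$ takes $p$ to a closed field.

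\begin{lemma}\label{flat}
Let $a$ be a closed field of degree $d-1\geq2$ such that $Da$ and $La$ are closed. Then $d\,\hat\nabla_za=\partial_zDa$, and the fields
\[
D^2a-d\,L^2a,\qquad d\,B_1a+(d-1)LDa
\]
are closed.
\end{lemma}

\begin{proof}
Write $a=\grad f$ with $f$ of degree $d$. By Euler's identity $Da$ is the gradient of $\frac1{d+1}g(Da,u)=\frac d{d+1}Df$. Hence $d\,\hat\nabla_xf=g(Da,x)$, and taking gradients gives the first claim. By \eqref{nablapm} the tensor $\nabla^\pm f$ is symmetric, and its gradient is a non-zero multiple of $(D\mp dL)a$. Since $\nabla^\pm$ is flat and torsion-free, $\nabla^\pm\nabla^\pm f$ is symmetric as well. Thus
\[
(D\pm L)(D\mp dL)a=D^2a-d\,L^2a\mp\big(d\,B_1a+(d-1)LDa\big)
\]
is closed for both signs.
\end{proof}

\begin{lemma}\label{cube}
Let $a$ have degree $d-1\geq2$, and let $a,La,L^2a$ be closed. Then $[L_{u^2},\partial a]=0$, and the fields $L^3a$, $L_{u^2}La$ are closed.
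\end{lemma}

\begin{proof}
Put $G=\partial a$. Applying \eqref{Lclosed} to $a$ and $La$, we get $[L,G]=[L,L_a]=0$. Hence $Gu^2=GLu=(d-1)La$. Differentiating this and using $(\partial_xG)u^2=(\partial_{u^2}G)x$, we find
\[
\partial_{u^2}G=(d-1)L_a+(d-3)LG .
\]
This operator commutes with $L$. The derivative of $[L,G]=0$ in the direction $u^2$ therefore gives $[L_{u^2},G]=0$.

Moreover, $L_{u^3}a=L_aL^2u=L^3a$ and $LL_{u^2}a=LL_aLu=L^3a$. It follows that
\begin{align*}
\grad g(a,u^4)&=Gu^4+L_{u^3}a+L_{u^2}La+2L^3a=(d+2)L^3a+L_{u^2}La,\\
\grad g(a,u^2\bullet u^2)&=GL_{u^2}Lu+4LL_{u^2}a=4L^3a+(d-1)L_{u^2}La .
\end{align*}
The determinant of this system is $(d+3)(d-2)\neq0$.
\end{proof}

\begin{lemma}\label{commute}
For all $i,j\geq0$ we have
\begin{equation}\label{I1}
[B_i,H]=0,\qquad [B_i,B_j]H=0,\qquad \partial(B_1p)=\tfrac{k+1}{k-1}B_1H .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Lclosed} we have $[L,H]=0$. Let $i\geq1$, fix a vector $v$, and put $\tilde S=\hat\nabla^{i-1}_{v,\dots,v}S$. Since $H$ is parallel, covariant differentiation of $[L,H]=0$ gives $[\tilde S(x,u,\cdot),H]=0$ for all $x$. Hence $\tilde B=\tilde S(u,u,\cdot)$ and $\partial_x\tilde B$ both commute with $H$, and so $[\tilde B,\partial_xH]=0$. Setting $v=u$, we obtain $[B_i,H]=[B_i,\partial_xH]=0$.

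Consequently $B_i$, for $i\geq1$, may be moved from any argument of the symmetric trilinear form $\tau(x,z,w)=g((\partial_xH)z,w)$ to any other. As in Harrison's theory of the centre of a form \cite{Harrison}, we get for $i,j\geq1$
\[
\tau(B_iB_jx,z,w)=\tau(x,B_iz,B_jw)=\tau(B_jB_ix,z,w).
\]
Setting $w=u$ and using $\partial_uH=(k-2)H$, we find $[B_i,B_j]H=0$.

Next, $(k-1)S(u,p,x)=S(x,u,Hu)=HB_1x$. This gives the last formula in \eqref{I1}, and also
\[
\grad g(p,B_1u^2)=HB_1u^2+2S(u,p,u^2)+2LB_1p=(k+1)B_1Lp+2LB_1p .
\]
Lemma \ref{flat} with $a=p$ shows that $L^2p$ and $B_1p=DLp$ are closed. We may thus apply it to $a=Lp$, and find that $(k+1)B_1Lp+kLB_1p$ is closed. Since $k\neq2$, the field $LB_1p$ is closed. Now \eqref{Lclosed} with $a=B_1p$ yields $[B_0,B_1]H=0$. The remaining cases follow by induction from
\[
D([B_0,B_j]H)=[B_1,B_j]H+[B_0,B_{j+1}]H. \qedhere
\]
\end{proof}

Let $\mathcal R=\mathbb R[b_0,b_1,\dots]$, let $b_i$ have weight $i+1$, and let $\mathcal R_r$ be the component of weight $r$. Let $\delta$ be the derivation with $\delta b_i=b_{i+1}$. By Lemma \ref{commute} the operators $B_i$ preserve the image of $H$, which contains $p$, and they commute on it. Substituting $B_i$ for $b_i$ in $\pi\in\mathcal R_r$ hence gives a well-defined field $\pi p$ of degree $k+r-1$, and $D(\pi p)=(\delta\pi)p$.

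\begin{lemma}\label{span}
If $d>r\geq0$, then
\[
\mathcal R_{r+2}=(\delta^2-d\,b_0^2)\mathcal R_r+(d\,b_1+(d-1)b_0\delta)\mathcal R_r+\mathbb R\,b_0^{r+2}.
\]
\end{lemma}

\begin{proof}
Suppose that a non-zero linear form $\omega$ on $\mathcal R_{r+2}$ vanishes on the right-hand side. Extend it by zero to the other weights. Let $m$ be the largest number of factors in a monomial on which $\omega$ does not vanish. Put $b(t)=\sum_ib_it^i/i!$ and
\[
\psi(t_1,\dots,t_m)=\omega\big(b(t_1)\cdots b(t_m)\big).
\]
This is a non-zero symmetric homogeneous polynomial of degree $N=r+2-m$. We have $N\geq1$, because $\omega(b_0^{r+2})=0$.

Denote partial derivatives by subscripts, let $E$ be the sum of the partial derivatives, and put $\theta=E\psi$. By the maximality of $m$, the vanishing of $\omega$ on the first summand gives $E\theta=0$. Its vanishing on the second summand gives $\psi_1+(d-1)\theta=0$ for $t_1=0$. The polynomial
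\[
\psi_i-t_i\theta_i+(d-1)\theta
\]
is thus annihilated by $E$ and vanishes for $t_i=0$. Hence it is zero. Summing over $i$ yields $(md-r)\theta=0$, so $\theta=0$. But then all $\psi_i$ vanish, which contradicts $N\geq1$.
\end{proof}

We arrive at the following integrability conditions.

\begin{theorem}\label{hierarchy}
Let $F$ solve \eqref{PDE}. Then $F'$ and all its factors satisfy $\hat\nabla p=0$, the identities \eqref{I1}, and, for all $r\geq0$ and $\pi\in\mathcal R_r$,
\begin{equation}\label{I2}
[L,\partial(\pi p)]=0,\qquad (k+r)\,\hat\nabla_z(\pi p)=\partial_zD(\pi p).
\end{equation}
\end{theorem}

\begin{proof}
We first show for $\phi=F'$ that all fields $\pi p$ are closed. This holds for the weights $0$ and $1$. Suppose that it holds up to weight $r+1$. Then Lemma \ref{flat} applies with $d=k+r$ to every $a\in\mathcal R_rp$. The field $L^{r+2}p$ is closed, by Lemma \ref{flat} if $r=0$ and by Lemma \ref{cube} if $r\geq1$. Lemma \ref{span} now gives the claim for weight $r+2$.

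The identities \eqref{I2} follow from \eqref{Lclosed} and Lemma \ref{flat}. None of the asserted identities involves the metric, so they pass to the factors.
\end{proof}

\section{Irreducible factors}

In the lemmas of this section, $\phi$ is an irreducible holomorphic map on a ball $U$ of dimension $n\geq2$. We assume that $p\neq0$, $\hat\nabla p=0$, and that \eqref{I1}, \eqref{I2} hold. Our aim is to prove that $K$ is parallel. Covectors are written to the left of the operators with which they are composed. By \eqref{I2}, every field $a=\pi p$ satisfies
\begin{equation}\label{X}
\partial_x(La)=X_xa,\qquad\mbox{where}\quad X_xa:=(\partial a)L_xu+L_xa .
\end{equation}

\begin{lemma}\label{null}
If $v\in T_yU$ satisfies $Hv=0$ for all $u$, then $v=0$.
\end{lemma}

\begin{proof}
Such vectors form a parallel distribution, which is not all of $TU$. For such a $v$ we have $\partial_vp=0$, hence $\partial_vH=0$, and $[L,H]=0$ implies $[L_v,H]=0$. Then
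\[
(k-1)L_vp=HL_vu=HLv=LHv=0 .
\]
Differentiation gives $L_vH=0$, and so $HL_v=0$. The distribution is thus invariant under all $L_x$. It is an ideal, and must be zero.
\end{proof}

The next proof adapts the classical argument which produces an element of rank one in a system of infinite type, cf.~\cite{GQS}.

\begin{lemma}\label{finite}
There exists $j$ such that $B_jp$ vanishes identically.
\end{lemma}

\begin{proof}
Let $\mathcal E_y$ be the set of lines $\mathbb C\ell\subset V^*$ such that $\ell H=h\ell$ at $y$, with a non-zero polynomial $h(u)$. As $\ell H$ is the differential of $\ell(p)$, the form $\ell(p)$ is then a multiple of $\ell(u)^{k-1}$, and $h$ is a multiple of $\ell(u)^{k-2}$. Hence the eigenvalue $h$ determines the line, and $\mathcal E_y$ is finite. Since $p$ is parallel and $U$ is simply connected, these sets form finitely many parallel line fields. None of their kernels is an ideal, so each kernel is invariant under all $L_x$ only on a proper analytic subset of $U$.

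Suppose that the lemma is false. By Baire's theorem we can fix a point $y$ at which all polynomials $a_j=B_jp$, $j\geq1$, are non-zero, and at which none of these kernels is invariant under all $L_x$. Let $\mathcal W$ be the graded space spanned by the $a_j$ and their $u$-derivatives of all orders. The degree of $a_j$ is $k+j$, and $\partial_za_{j+1}=(k+j+1)\hat\nabla_za_j$ by \eqref{I2}. Hence the component $\mathcal W_{k+1}$ is spanned by $a_1$ and its covariant derivatives at $y$. By \eqref{I1} and $\hat\nabla H=0$ we get
\begin{equation}\label{W}
[\partial a,H]=0\qquad\mbox{for all }a\in\mathcal W_{k+1}.
\end{equation}

A polynomial $\theta\in\mathbb C[V^*]$ defines a differential operator $\theta(\partial)$ with constant coefficients. Pair $\mathbb C[V^*]\otimes V^*$ with the $V$-valued polynomials by $\langle\theta\otimes\eta,a\rangle=\eta(\theta(\partial)a)|_{u=0}$. The quotient $\mathcal N=(\mathbb C[V^*]\otimes V^*)/\mathcal W^\perp$ is a finitely generated graded module of infinite dimension. Its annihilator is
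\[
\mathcal J=\{\theta\mid\theta(\partial)a_j=0\mbox{ for all }j\geq1\},
\]
and its support $Z\subset V^*$, the zero set of $\mathcal J$, is a cone different from $\{0\}$.

Let $0\neq\ell\in Z$. By Nakayama's lemma the fibre of $\mathcal N$ at $\ell$ is non-zero. Hence there is $v\neq0$ such that the form $\theta\otimes\eta\mapsto\theta(\ell)\eta(v)$ vanishes on $\mathcal W^\perp$. In degree $k+1$ this says that $\ell(u)^{k+1}v\in\mathcal W_{k+1}$. By \eqref{W} the operator $v\otimes\ell$ commutes with $H$, so that $Hv=hv$ and $\ell H=h\ell$ for some $h$. Lemma \ref{null} gives $h\neq0$. Thus $Z$ is a finite union of lines from $\mathcal E_y$.

By \eqref{X} the operator $\partial_zX_x-\partial_xX_z$ annihilates every $a_j$. Since $[\partial_w,X_x]=\partial_{L_xw}$, the commutator of $\theta(\partial)$ with this operator is $(Y\theta)(\partial)$, where $Y$ is the vector field
\[
Y(\zeta)=\zeta(z)\,\zeta L_x-\zeta(x)\,\zeta L_z
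\]
on $V^*$. Hence $Y\mathcal J\subset\mathcal J$, and the flow of $Y$ preserves $Z$. This means that $Y(\ell)\in\mathbb C\ell$. Choose $x$ with $\ell(x)=1$ and put $\mu=\ell L_x$. We obtain
\[
\ell L_u\in\ell(u)\mu+\mathbb C\ell\qquad\mbox{for all }u.
\]
From $[L,H]=0$ we have $\ell LH=h\,\ell L$, and therefore $\mu H=h\mu$. As $h$ determines the line, $\mu\in\mathbb C\ell$. Thus $\ker\ell$ is invariant under all $L_u$, contrary to the choice of $y$.
\end{proof}

Let $\mathcal P$ be the set of all non-zero parallel fields of the form $\pi p$, where $\pi\in\mathcal R_r$ for some $r$. It contains $p$. By \eqref{I2}, a field $\pi p$ is parallel as soon as $D(\pi p)=0$.

\begin{lemma}\label{nonzero}
If $q\in\mathcal P$, then $Lq$ does not vanish identically.
\end{lemma}

\begin{proof}
Suppose that $Lq=0$, and let $s\geq2$ be the degree of $q$. Choose $y$ with $K\neq0$ at $y$. Covariant differentiation of \eqref{X} shows that $(\partial q)C_xu=-C_xq$ for all generators $C_x$ of $\mathfrak g_y$. Let $\mathfrak b\subset\mathfrak{gl}(V)\oplus\mathfrak{gl}(V)$ be the Lie algebra generated by the pairs $(C_x,-C_x)$. It is invariant under exchanging the components, and both of its projections equal $\mathfrak g_y$. It lies in the stabilizer of $q$, i.e.,
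\[
(\partial q)Tu=T'q\qquad\mbox{for all }(T,T')\in\mathfrak b .
\]
Hence the values of $q$ span a $\mathfrak g_y$-invariant subspace, which is $V$ by Lemma \ref{pointwise}. Likewise, the components of $q$ span a non-zero $\mathfrak g_y$-submodule of dimension at most $n$ in the space of forms of degree $s$. That space has dimension greater than $n$, and it is irreducible under $\mathfrak{sl}(V)$ and $\mathfrak{sp}(V)$.

By Theorem \ref{CKN} we thus have $(\id,T')\in\mathfrak b$ for some $T'$. Then $T'q=sq$, so $T'=s\cdot\id$. The exchanged pair $(s\cdot\id,\id)$ gives $s^2q=q$, a contradiction.
\end{proof}

We now turn to eigenvalues. Here $\Omega$ denotes a non-empty open subset of $TU$, and to shrink $\Omega$ means to replace it by a non-empty open subset.

\begin{lemma}\label{eigen}
Let $q\in\mathcal P$ and $M=B_i$. Let $\chi$ be a nowhere vanishing holomorphic eigenvalue of $M$ on $\Omega$, such that $q$ has a non-zero component in its generalized eigenspace. After shrinking $\Omega$, there are holomorphic functions $\lambda,\nu$ and a nowhere vanishing holomorphic $\xi$, lying pointwise in $\mathbb C[M]q$, such that
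\[
M\xi=\chi\xi,\qquad L\xi=\lambda\xi,\qquad(\partial\chi)L=\lambda\,\partial\chi,\qquad\hat\nabla\chi=\nu\,\partial\chi .
\]
If $B_{i+1}q=0$, then $\hat\nabla\chi=0$ and $\hat\nabla\xi=0$.
\end{lemma}

\begin{proof}
Shrink $\Omega$ so that all eigenvalues of $M$ are holomorphic and of constant multiplicity. For $m\geq n$ we have $M^mq=\sum_\kappa\kappa^mq_\kappa(m)$. Here $\kappa$ runs through the distinct non-zero eigenvalues, and $q_\kappa(m)$ is a polynomial in $m$ with holomorphic coefficients lying in $\mathbb C[M]q$. Let $m^N\xi$ be the leading term of $q_\chi(m)$. Then $M\xi=\chi\xi$, and we may assume that $\xi$ has no zeros. The sequences $m\mapsto m^l\kappa^m$ are linearly independent, so we may compare their coefficients.

The coefficient of $m^{N+1}\chi^m$ in $\partial(M^mq)$ is $\chi^{-1}\xi\otimes\partial\chi$. It is non-zero, because $\partial_u\chi=(i+1)\chi$ by homogeneity. By \eqref{I2} it commutes with $L$. This gives the two equations involving $\lambda$.

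Let $q\in\mathcal R_rp$. The second identity in \eqref{I2} reads
\[
(k+r+m(i+1))\,\hat\nabla_z(M^mq)=m\,\partial_z(B_{i+1}M^{m-1}q).
\]
The coefficients of $m^{N+2}\chi^m$ give $(i+1)\chi\,(\hat\nabla_z\chi)\,\xi=(\partial_z\chi)\,B_{i+1}\xi$. Hence $\hat\nabla\chi$ is proportional to $\partial\chi$. If $B_{i+1}q=0$, then $\hat\nabla(M^mq)=0$. The coefficients of $m^{N+1}\chi^m$ and $m^N\chi^m$ in this equation give $\hat\nabla\chi=0$ and $\hat\nabla\xi=0$.
\end{proof}

\begin{lemma}\label{lambda}
On some $\Omega$ there is a nowhere vanishing holomorphic function $\lambda$ such that
\begin{equation}\label{lam}
\partial_u\lambda=\lambda,\qquad\hat\nabla\lambda=0,\qquad(\partial\lambda)L=\lambda\,\partial\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be the least index such that $B_jq=0$ for some $q\in\mathcal P$, and fix such a $q$. The index exists by Lemma \ref{finite}, and $j\geq1$ by Lemma \ref{nonzero}. Put $M=B_{j-1}$. All fields $M^mq$ are parallel. None of them is zero, since otherwise the last non-zero one would contradict the minimality of $j$. Hence Lemma \ref{eigen} applies to some eigenvalue $\chi$ of $M$, and gives $\lambda,\xi$ with $\hat\nabla\chi=0$, $\hat\nabla\xi=0$. If $j=1$, then $\lambda=\chi$ satisfies \eqref{lam}.

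Suppose that $j\geq2$. Applying $D^{j-1}$ to $L\xi=\lambda\xi$ gives $D^{j-1}\lambda=\chi\neq0$. We may thus assume that $\lambda$ and $\hat\nabla\lambda$ have no zeros. The covariant derivative of $(\partial\chi)L=\lambda\,\partial\chi$ is
\[
(\partial\chi)\,S(z,u,x)=(\hat\nabla_z\lambda)(\partial_x\chi).
\]
The left-hand side is symmetric in $x,z$, so $\hat\nabla\lambda$ is proportional to $\partial\chi$.

On the image of $H$ the spectral projectors of $L$ commute with $M$. Since $\xi\in\mathbb C[M]q$ and $L\xi=\lambda\xi$, the field $q$ has a non-zero component in the generalized $\lambda$-eigenspace of $L$. Lemma \ref{eigen} with $i=0$ now shows that $\hat\nabla\lambda$ is also proportional to $\partial\lambda$.

Let $\psi$ be a local branch of $\chi^{1/j}$. The functions $\lambda,\psi$ are homogeneous of degree one, and $\partial\lambda,\partial\psi$ are proportional. Hence $\lambda=\gamma\psi$, where locally $\gamma$ depends only on $y$. It follows that $\hat\nabla\lambda=\psi\,\nabla\gamma$, and so the hyperplane $\ker\partial\chi=\ker\nabla\gamma$ does not depend on $u$. It is parallel, because $\hat\nabla\partial\chi=0$. It is invariant under $L_u$ for $u$ in an open set, and hence for all $u$. We have found an ideal of codimension one, which is impossible for $n\geq2$.
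\end{proof}

The affine vector fields $L_xu-x$ in the next proof are, up to sign conventions, those used in \cite[Section 3]{H}.

\begin{lemma}\label{Jordan}
The tensor $K$ is parallel, and $A_y$ is a unital Jordan algebra.
\end{lemma}

\begin{proof}
Take $\lambda$ from Lemma \ref{lambda}, and fix $y$ in the projection of $\Omega$. The equations \eqref{lam} are preserved when $\lambda(u)$ is replaced by $\lambda(tu)/t$ with $t\in\mathbb C\setminus\{0\}$. We may therefore assume that $\Sigma=\{u\mid\lambda(y,u)=1\}$ is non-empty. It is a smooth hypersurface. The last equation in \eqref{lam} and its covariant derivatives say that the affine vector fields
\[
u\mapsto L_xu-x,\qquad u\mapsto C_xu\quad(C=\hat\nabla^i_{z_1,\dots,z_i}K,\ i\geq1)
\]
are tangent to $\Sigma$. So is the Lie algebra $\mathfrak a$ which they generate.

The linear parts of the elements of $\mathfrak a$ form $\mathfrak g_y$. The constant fields in $\mathfrak a$ form a $\mathfrak g_y$-invariant subspace of $V$. It is proper by tangency to $\Sigma$, and hence zero. The constant part of an element of $\mathfrak a$ is therefore a function of its linear part, and this function is a 1-cocycle of $\mathfrak g_y$ with values in $V$. An irreducible complex linear Lie algebra is semi-simple or contains the identity. In both cases $H^1(\mathfrak g_y,V)=0$, in the first by Whitehead's lemma. Thus the fields in $\mathfrak a$ have a common zero $e$. In particular,
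\[
K(x,e)=x,\qquad S(z,x,e)=0\qquad\mbox{for all }x,z.
\]

A unit element is unique, so $e$ is a holomorphic vector field on an open subset of $U$. Covariant differentiation of the first equation gives $K(x,\hat\nabla_ze)=0$, and with $x=e$ we get $\hat\nabla e=0$. Hence $\nabla_ze=z$. Repeated differentiation of $\phi''(e,\cdot)=-2\phi'$ now yields
\[
\phi^{(m+1)}(e,\cdot,\dots,\cdot)=-(m+1)\,\phi^{(m)},\qquad m\geq1 .
\]
The parallel field $\partial_e^{k-3}p$ is thus a non-zero constant multiple of $u^2$, and $K$ is parallel.

Finally, \eqref{I2} with $\pi=1$ and $\pi=b_0$ gives $[L_u,L_p]=0$. Applying $\partial_e^{k-3}$ and using $L_e=\id$, we obtain the Jordan identity $[L_u,L_{u^2}]=0$. The assertions extend to all of $U$ by analyticity and parallel transport.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $k\geq3$, and let $F$ be a potential of arbitrary signature with $\hat\nabla\nabla^kF=0$. Up to affine changes of coordinates in source and target, every factor $\phi$ of $F'$ is locally one of the following maps.
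\begin{enumerate}
\item A polynomial map of degree at most $k-2$.
\item A function of one real variable with $\phi^{(k-1)}=c\,|\phi'|^{k/2}$, or a holomorphic function of one complex variable with $\phi^{(k-1)}=c\,(\phi')^{k/2}$, where $c\neq0$ is a constant.
\item The inversion $x\mapsto-x^{-1}$ of a simple real Jordan algebra, near the unit element.
\end{enumerate}
Conversely, every irreducible local diffeomorphism in this list is a factor of the gradient of a solution.
\end{theorem}

\begin{proof}
Let $\phi$ be a factor. It satisfies the identities of Theorem \ref{hierarchy}, and so does its complexification. If $p=0$, then $\phi$ is of type 1. Assume that $p\neq0$.

Suppose that the complexification has a proper non-zero ideal $I$. Then $I\cap\bar I$ and $I+\bar I$ are complexifications of real ideals, so $V\otimes\mathbb C=I\oplus\bar I$. This decomposition and its constant image under $\phi'$ define complex structures on source and target for which $\phi$ is holomorphic. Thus either the complexification of $\phi$ or $\phi$ itself is an irreducible holomorphic map.

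If this map has complex dimension one, then $\hat\nabla$ has the Christoffel symbol $\phi''/(2\phi')$, and $\hat\nabla p=0$ integrates to the equation of type 2. Otherwise Lemma \ref{Jordan} shows that $K$ is parallel and that $A=A_y$ is a unital Jordan algebra. It is simple by Lemma \ref{pointwise}. Its trace form is then non-degenerate \cite{Koecher}, and makes $A$ a metrised Jordan algebra. The gradient map of \eqref{series} is
\[
x-x^2+x^3-\dots=e-(e+x)^{-1}.
\]
By Theorem \ref{Hil} its tensor $K$ is parallel, and equals the product of $A$ at $0$. After affine changes of coordinates this map has the same 2-jet as $\phi$. The equation $\hat\nabla K=0$ expresses the third derivative through the first two, so the maps coincide. Hence $\phi$ is of type 3.

Conversely, a map of type 2 is the gradient of its primitive, or of the real part of its primitive, and it satisfies $\hat\nabla p=0$. Maps of type 3 come from the solutions \eqref{series}. A map $\phi$ of type 1 is a quotient of the gradient of $F(x,z)=\langle z,\phi(x)\rangle$, which is an analogue of the $T^*$-extension in \cite{Bordemann}. This function has non-degenerate Hessian, and $\nabla^kF=0$.
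\end{proof}

\section{Direct sums and convex potentials}

A potential is the {\it direct sum} of $F_1,\dots,F_l$ if $F(x)=\sum_iF_i(x_i)$ for a decomposition $V=V_1\oplus\dots\oplus V_l$. The metric is then a product, and $F$ solves \eqref{PDE} if and only if all $F_i$ do.

An ideal $I$ is {\it isotropic} if $g(I,I)=0$. In that case $I\bullet I=0$, since $g(I\bullet I,V)=g(I,I\bullet V)=0$. Hence there is no non-zero isotropic ideal if $F$ is convex, or if at a single point $A_y$ has no non-zero ideal with zero square.

\begin{lemma}\label{decompose}
An analytic potential without non-zero isotropic ideals is locally a direct sum of potentials with irreducible gradient maps.
\end{lemma}

\begin{proof}
Let $I$ be an ideal. The distribution $I^\perp$ is parallel, and it is invariant under the self-adjoint operators $L_x$. So it is an ideal too. The isotropic ideal $I\cap I^\perp$ is zero, and $V=I\oplus I^\perp$. The mixed second derivatives of $F$ vanish, so $F$ is locally a direct sum. Ideals of the summands are ideals of $F$, and we conclude by induction on $n$.
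\end{proof}

\begin{theorem}\label{split}
Let $k\geq3$, and let $F$ be a potential without non-zero isotropic ideals. Then $\hat\nabla\nabla^kF=0$ if and only if, locally and up to an affine term, $F$ is a direct sum of potentials which in suitable affine coordinates have the following forms.
\begin{enumerate}
\item A polynomial of degree less than $k$.
\item A function $f$ of one real variable with $f^{(k)}=c\,|f''|^{k/2}$, or the real part of a holomorphic function $f$ of one variable with $f^{(k)}=c\,(f'')^{k/2}$, where $c\neq0$.
\item The function \eqref{series} of a metrised Jordan algebra $(A,\sigma)$ with $A$ simple.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that these functions are solutions. For the converse we may assume by Lemma \ref{decompose} that $F'$ is irreducible, and apply Theorem \ref{main}. Type 1 and the real case of type 2 are immediate. For type 3 the tensor $K$ is parallel and $A_y$ is simple, so Theorem \ref{Hil} applies.

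In the complex case of type 2 the tensor $K$ is complex bilinear, and non-zero on a dense set. There the complex structure $J$ equals some $L_x$, and is therefore self-adjoint. It follows that $g(Jx,Jx)=-g(x,x)$, so $F$ is harmonic. Locally $F$ is the real part of a holomorphic function $f$, and $\hat\nabla p=0$ is the stated equation for $f$.
\end{proof}

The hypothesis of Theorem \ref{split} cannot be dropped. Let $f$ be any non-zero form of degree $k$ and put $F(x,z)=\sum_ix_iz_i+f(x)$. The tensor $K$ takes values in the $z$-directions, so the forms $dx_i$ are parallel and $F$ solves \eqref{PDE}. Functions of type 3 are not polynomials, and comparing degrees shows the same for type 2. Hence $F$, a polynomial of degree $k$, is not a direct sum of the listed functions.

A harmonic potential is not convex. Combining Theorem \ref{split} with the last part of Theorem \ref{Hil}, we therefore obtain all convex solutions.

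\begin{theorem}\label{convex}
Let $k\geq3$. A convex potential $F$ satisfies $\hat\nabla\nabla^kF=0$ if and only if, locally and up to an affine term, it is a direct sum of polynomials of degree less than $k$, solutions of $f^{(k)}=c\,(f'')^{k/2}$ in one real variable, and canonical barriers $-\alpha\log\det$, $\alpha>0$, on irreducible symmetric cones. \qed
\end{theorem}

We close with a global consequence. By a {\it barrier} on an open convex set $U$ we mean a convex potential which tends to $+\infty$ at every boundary point.

\begin{corollary}\label{cones}
Let $U$ be an open convex set containing no line. Suppose that $U$ has a barrier $F$ with $\hat\nabla\nabla^kF=0$ for some $k\geq3$. Then $U$ is affinely isomorphic to a product of symmetric cones and bounded intervals. In particular, for each $k\geq3$, a line-free open convex cone has such a barrier if and only if it is symmetric.
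\end{corollary}

\begin{proof}
Take the decomposition of Theorem \ref{convex} near one point. By analyticity the mixed second derivatives vanish on all of $U$. As $U$ is convex, $F=\sum_iF_i(x_i)$ holds globally, with $F_i$ analytic and convex on the projection $U_i$ of $U$. This sum is finite on $\prod_iU_i$, so the product contains no boundary point of $U$. Hence $U=\prod_iU_i$, and each $F_i$ is a barrier on $U_i$.

No $F_i$ is a polynomial, since $U_i$ would then be a whole space. A one-dimensional $U_i$ is a half-line or a bounded interval. In the remaining case $F_i$ agrees near a point, up to an affine term, with a canonical barrier on a translate $C$ of a symmetric cone. By analyticity they agree on the convex set $U_i\cap C$. Both functions are barriers, so neither set contains a boundary point of this intersection. Thus $U_i=C$.

Finally, the canonical barriers on a symmetric cone solve \eqref{PDE} for every $k$.
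\end{proof}

Bounded intervals do occur. The Weierstrass function $\wp$ with invariants $g_2=0$, $g_3=4$ is positive between two consecutive real poles and satisfies $\wp''=6\wp^2$. A function $f$ with $f''=\wp$ is then a barrier on this interval whose fourth derivative is parallel.

\end{document}
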